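\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathsf A}
\newcommand{\AR}{\mathsf R}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\df}[1]{\textbf{#1}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\title[Universal deformations of foliation germs]{Universal deformations of germs of holomorphic foliations: a short proof}
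\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mar\'{\i}n, Mattei and Salem proved that a foliation germ on $(\C^2,0)$ which is a generalized curve of finite type has a universal equisingular deformation. We give a short proof of this theorem, with the same parameter space and with nodal singularities and dicritical components allowed. It rests on three elementary operations: a derivative in the parameter, a Laurent expansion, and a convex combination in a flow box. It uses neither non-abelian cohomology nor the formal classification of germs of diffeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the topological classification of singular foliation germs on $(\C^2,0)$ developed by Mar\'{\i}n, Mattei and Salem in \cite{MMS1,MMS2,MMS3}. These authors fix three kinds of data attached to a germ $\F$:
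\begin{enumerate}[a)]
\item the combinatorics of its reduction,
\item the indices at the reduced singular points,
\item the holonomy representations of the invariant exceptional curves,
\end{enumerate}
and they describe the moduli that remain. The second paper of the series answers the local question: how can $\F$ be deformed while these data stay fixed?

\medskip

A \df{deformation} $\F_P$ of $\F$ over a germ of complex manifold $P=(P,0)$ is given by a holomorphic vector field $X(x,y,t)$ on $(\C^2\times P,0)$, tangent to the fibers $\C^2\times\{t\}$, such that $X(x,y,0)$ defines $\F$. Substituting a holomorphic germ $\mu$ for $t$ gives the \df{pull-back} $\mu^*\F_P$. The deformation is \df{equisingular} if its fibers have a simultaneous reduction and its holonomies are constant, up to a conjugacy that is holomorphic in $t$. A \df{topological conjugacy} of deformations is a homeomorphism germ that preserves $t$, is the identity for $t=0$, and takes leaves onto leaves. It is \df{excellent} if it lifts to the reductions and the lift is holomorphic at the corners and the singular points, nodal corners excepted. Full definitions are in Sections~\ref{s:def} and~\ref{s:ft}.

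\medskip

\noindent\textbf{Main Theorem} \cite[Theorem 6.4]{MMS2}\textbf{.} \textit{Let $\F$ be a generalized curve of finite type. There are a finite dimensional vector space $T$ and an equisingular deformation $\F_Q$ of $\F$ over $Q=(T,0)$ with the following property. For every equisingular deformation $\F_P$ of $\F$ there is exactly one holomorphic germ $\lambda:P\to Q$ such that $\F_P$ and $\lambda^*\F_Q$ are conjugated by an excellent homeomorphism.}

\medskip

In particular $\F_P$ is topologically conjugated to $\lambda^*\F_Q$. The uniqueness of $\lambda$ refers to excellent conjugacies. This is the precise sense, called $\mathcal C^{\rm ex}$-universality in \cite[Definition 6.1]{MMS2}, in which the main theorem of \cite{MMS2} is proved there and used in \cite{MMS3}. Neither that proof nor ours addresses uniqueness under non-excellent homeomorphisms.

\medskip

The original proof trivializes a deformation near each exceptional curve and obtains a cocycle with values in a non-abelian group-graph of homeomorphisms. It then makes this cocycle linear through a chain of isomorphisms of cohomology sets. We keep from it the space $T$, the idea of comparing trivializations at the corners, the elimination of components with finite holonomy, and the construction of $\F_Q$ by gluing and contraction, a method used earlier in \cite{M}. The simplification comes from three changes.
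\begin{enumerate}[(1)]
\item We compare deformations only on their local leaf spaces, and we build a homeomorphism once, by convex combinations. The same argument treats invariant and dicritical components. It replaces the trivializing systems, the group-graphs $\mathrm{Aut}$ and $\mathrm{Fix}$, and the comparison of cohomology sets in \cite[\S\S2--4]{MMS2}.
\item We find the families commuting with an infinite holonomy group by differentiating in the parameter. This replaces the case analysis of \cite[Lemmas 5.4 and 5.14]{MMS2}, which relies on formal normal forms and the \'Ecalle--Liverpool theorem. A first order version of our computation occurs in one case of the proof of \cite[Theorem 5.13]{MMS2}.
\item We prove the Mattei--Moussu extension theorem \cite{MM}, with parameters and for all eigenvalues at once, by a Laurent expansion. The idea is due to Diaw and Loray \cite{DL}, see also \cite{Ch}. We apply it directly to the conjugacy equation, which avoids their passage through normal forms.
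\end{enumerate}
No result of \cite{MMS1,MMS2,MMS3} is used. We rely on the classical theorems of Briot--Bouquet, Poincar\'e, Camacho--Sad, Levi and Nakano--Fujiki, each recalled where it is needed.

\medskip

The text is divided as follows.

\smallskip
- Section~\ref{s:cent} computes centralizers in families.

\smallskip
- Section~\ref{s:def} reduces excellent conjugacy to a matching condition on leaf spaces (Theorem~\ref{patch}).

\smallskip
- Section~\ref{s:ft} recalls the finite type condition and describes the transversal symmetries.

\smallskip
- Section~\ref{s:univ} attaches to each deformation a complete invariant $\lambda:P\to Q$ (Theorem~\ref{class}) and realizes the identity of $Q$ as such an invariant (Proposition~\ref{real}).

\section{Centralizers}\label{s:cent}

Let $t=(t_1,\dots,t_p)$ be centered coordinates on $P$, and let $\m_P$ be the ideal of holomorphic germs vanishing at $0$. For a subgroup $H\subset\mathrm{Diff}(\C,0)$ we denote by
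\begin{itemize}
\item $\V(H)$ the space of $H$-invariant holomorphic vector field germs vanishing at $0$;
\item $C_P(H)$ the group of holomorphic germs $(z,t)\mapsto(g_t(z),t)$ with $g_t(0)=0$ and $g_0=\id$ that commute with $h\times\id_P$ for all $h\in H$.
\end{itemize}

\begin{lema}\label{cent}
If $H$ is infinite, then $\dim\V(H)\le1$ and the map
\[
\exp:\m_P\otimes\V(H)\to C_P(H),\qquad a\otimes X\mapsto\big(g_t=\exp(a(t)X)\big),
\]
is a group isomorphism.
\end{lema}

\begin{proof}
The quotient of two non-zero elements of $\V(H)$ is an $H$-invariant meromorphic germ $f$. If $f$ were not constant, then $f-f(0)$ or $1/f$ would equal $z^k$ in a suitable coordinate, and $H$ would have at most $k$ elements. So $\V(H)=\C X$, where $X$ may be zero. The map $\exp$ is then a morphism. It is injective because, when $X\neq0$, the flow of $X$ moves a regular point for all small non-zero times.

Let $(g_t)\in C_P(H)$ and put $\xi_j=(\partial_{t_j}g_t)\circ g_t^{-1}$. Differentiating $g_t\circ h=h\circ g_t$ gives
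\[
\xi_j(h(z),t)=h'(z)\,\xi_j(z,t),\qquad h\in H.
\]
Thus each Taylor coefficient of $\xi_j\partial_z$ with respect to $t$ lies in $\V(H)$, and $\xi_j\partial_z=c_j(t)X$ with $c_j$ holomorphic. Along the segment from $0$ to $t$ we get
\[
\frac{d}{du}\,g_{ut}=c(u,t)\,X\circ g_{ut},\qquad c(u,t)=\sum_j t_jc_j(ut).
\]
Hence $g_t=\exp(a(t)X)$ with $a(t)=\int_0^1c(u,t)\,du$.
\end{proof}

\section{Equisingular deformations}\label{s:def}

\subsection{Equireduction and excellent conjugacies}
Let $(M_0,\E)\to(\C^2,0)$ be the minimal reduction of $\F$ and let $\F^\sharp$ be the reduced foliation. As in \cite{MMS2}, the exceptional divisor $\E$ is a curve. Each of its components is either \df{invariant} or \df{dicritical}, that is, everywhere transverse to $\F^\sharp$, and two dicritical components do not meet.

Throughout, $\F$ is a \df{generalized curve}: at each singular point of $\F^\sharp$ the quotient $\alpha$ of the eigenvalues lies in $\C^*\setminus\Q_{>0}$. The point is \df{nodal} if $\alpha\in\R_{>0}$. A \df{corner} is an intersection point of two components, and we call \df{link} a corner which is a non-nodal singular point. We write $\Sigma$ for the finite set formed by the corners and the singular points.

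A deformation over $P$ is \df{equireducible} if a sequence of blow-ups along sections over $P$ induces the minimal reduction in every fiber, the singular locus being at each stage a disjoint union of sections. The result is a germ of manifold $M$ along $\E$, carrying a submersion onto $P$ with special fiber $M_0$, a divisor, and a foliation tangent to the fibers. We use the letter $M$ for this whole structure, and also for the deformation. The constant deformation is $M_0\times P$, and the pull-back $\mu^*M$ is the fibered product.

At each point of $\E$ there is a chart $(x,y,t)$ of $M$ of one of two kinds.
\begin{enumerate}
\item[(R)] The foliation is generated by $\partial_x$. The divisor is $\{y=0\}$, $\{x=0\}$ or $\{xy=0\}$.
\item[(S)] The foliation is generated by $Z=x\partial_x+yB(x,y,t)\partial_y$, with $B(0)=\alpha$. The divisor is $\{y=0\}$ or $\{xy=0\}$.
\end{enumerate}
For (S) we use the Briot--Bouquet theorem: a singular point with $\alpha\in\C^*\setminus\Q_{>0}$ has two smooth transverse separatrices, and they depend holomorphically on parameters. Given two deformations, we always take charts that agree on $M_0$. A change of coordinates independent of $t$ achieves this.

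\begin{defin}
Let $M,M'$ be equireducible deformations over $P$ and let $K\subset\E$. A \df{conjugacy along $K$} is a germ along $K$ of a homeomorphism $M\to M'$ over $P$ which is the identity on $M_0$ and respects the divisors and the foliations. A conjugacy along $\E$ is \df{excellent} if it is holomorphic at every point of $\Sigma$ other than the nodal corners. We write $M\sim M'$ when an excellent conjugacy exists.
\end{defin}

The reduction maps are proper and collapse exactly the fibers of the divisor over $P$. So these excellent conjugacies are precisely the lifts of those of the introduction.

\subsection{Transversal conjugacies}
Let $D$ be an invariant component and $D^*=D\setminus\mathrm{Sing}(\F^\sharp)$. In a chart (R) at a point of $D^*$, the pair $(y,t)$ is a coordinate system on the local leaf space. A \df{transversal conjugacy} from $M$ to $M'$ at this point is a holomorphic germ between the local leaf spaces of the form
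\[
(y,t)\mapsto(g(y,t),t),\qquad g(y,0)=y,\quad g(0,t)=0.
\]
These germs form a locally constant sheaf on $D^*$. A section over a connected open set $U$ amounts to a germ, at a base point, that conjugates the two holonomy representations of $\pi_1(U)$. We denote by
\begin{itemize}
\item $\I_D(M,M')$ the set of sections over $D^*$;
\item $\I_{D,s}(M,M')$ the set of sections over a small punctured disk of $D$ centered at a singular point $s$.
\end{itemize}

\begin{defin}
An equireducible deformation $M$ is \df{equisingular} if $\I_D(M,M_0\times P)$ is non-empty for every invariant component $D$.\footnote{In \cite[Definition 3.6]{MMS2} the germ $\psi$ that makes the holonomy constant is not required to be the identity for $t=0$, nor to preserve $\{y=0\}$. The first property is obtained by composing with the inverse of $\psi_{|t=0}$. The second is automatic when the holonomy is non-trivial, because $\{y=0\}$ is then the fixed locus of the constant holonomy. When the holonomy is trivial, take $\psi=\id$.}
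\end{defin}

This property is clearly preserved by pull-back.

\subsection{Extension at singular points}

\begin{lema}\label{ext}
Let $s$ be a singular point on an invariant component $D$.
\begin{enumerate}[(a)]
\item Every $\sigma\in\I_{D,s}(M,M')$ is induced by a holomorphic conjugacy at $s$.
\item If $s$ is the corner $D\cap D'$, two holomorphic conjugacies at $s$ that induce the same element of $\I_{D,s}(M,M')$ also induce the same element of $\I_{D',s}(M,M')$.
\end{enumerate}
\end{lema}

\begin{proof}
Take charts (S) in which $D$ is the $x$-axis, with coefficients $B$ and $B'$ holomorphic near the disk $\{|x|\le r,\ y=t=0\}$. At a point of the punctured disk, $x$ completes the coordinates of the leaf space to a chart. So a conjugacy at such a point is determined by its $x$-component and its action on the leaf space.

(a) It follows that $\sigma$ is induced along the punctured disk by a unique holomorphic conjugacy of the form $(x,ye^{w},t)$, where $w(x,y,0)=0$. This map sends $Z$ to $Z'$, which means that
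\begin{equation}\label{conj}
x\,\partial_xw+(1+y\,\partial_yw)\,B(x,y,t)=B'(x,ye^w,t).
\end{equation}
Write $w=\sum_{n\ge0}w_n(x,t)y^n$ near the circle $|x|=r$. We show by induction that the Laurent series of $w_n$ has no negative power of $x$. The coefficient of $y^n$ in \eqref{conj} gives
\[
x\,\partial_xw_n+nB(x,0,t)\,w_n=R_n.
\]
Here $R_0=B'(x,0,t)-B(x,0,t)$, and for $n\geq1$ the term $R_n$ is a polynomial in $e^{w_0},w_1,\dots,w_{n-1}$ and in the Taylor coefficients of $B,B'$ with respect to $y$. By induction $R_n$ is holomorphic for $|x|\le r$. Write $B(x,0,t)=\alpha(t)+x\,\partial_x\beta(x,t)$ with $\beta$ holomorphic for $|x|\le r$. Then $v=e^{n\beta}w_n$ satisfies
\[
x\,\partial_xv+n\alpha(t)\,v=e^{n\beta}R_n.
\]
For $k\ge1$, the coefficient $v_{-k}(t)$ of $x^{-k}$ in $v$ therefore satisfies $(n\alpha(t)-k)\,v_{-k}(t)=0$. Since $\alpha(0)\notin\Q_{>0}$, we get $v_{-k}=0$, which completes the induction.

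So the Laurent series of $w$ has no negative power of $x$, and $w$ extends holomorphically to $|x|\le r$ by Cauchy's formula. Equation \eqref{conj} and the identity $w(x,y,0)=0$ persist, so the extension is the required conjugacy.

(b) Composing one conjugacy with the inverse of the other, we may assume that $M=M'$ and that $\Phi$ induces the identity along $D$. As $\Phi$ preserves $\{x=0\}$, its $x$-component is $xe^\tau$, with $\tau$ holomorphic and zero on $M_0$. The map $\Psi(m)=\exp(\tau(m)Z)(m)$ is a holomorphic conjugacy at $s$ with the same $x$-component. It slides points along their leaves during a time that vanishes on $M_0$, so it induces the identity along both $D$ and $D'$. By the first paragraph $\Phi=\Psi$ near the punctured disk of $D$. Hence $\Phi=\Psi$ by analytic continuation.
\end{proof}

For a link $s=D\cap D'$, the lemma identifies $\I_{D,s}(M,M')$ and $\I_{D',s}(M,M')$ with one and the same quotient of the set of holomorphic conjugacies at $s$. We denote this quotient by $\I_s(M,M')$. The identification respects composition and pull-back.

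\subsection{Construction of excellent conjugacies}

\begin{teo}\label{patch}
Let $M,M'$ be equisingular deformations over $P$. Then $M\sim M'$ if and only if there are elements $\phi_D\in\I_D(M,M')$, one for each invariant component, such that $\phi_D$ and $\phi_{D'}$ have the same image in $\I_s(M,M')$ for every link $s=D\cap D'$.
\end{teo}

\begin{proof}
Let $\Phi$ be an excellent conjugacy. At each point of $D^*$ it induces a homeomorphism of local leaf spaces, which stays the same along a flow box. So the set of points where this homeomorphism is holomorphic is open and closed in $D^*$. By the Camacho--Sad formula \cite{CS}, the numbers $\alpha$ of the charts (S) along $D$ add up to $D\cdot D<0$. Thus $D$ contains a non-nodal singular point, and $\Phi$ is holomorphic there. Consequently $\Phi$ induces an element $\phi_D\in\I_D(M,M')$. These elements agree at the links, because $\Phi$ is holomorphic at them.

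Conversely, let $(\phi_D)$ be given. Call a conjugacy \df{admissible} at a point of $\E\setminus\Sigma$ if it is $\mathcal C^\infty$ there and, in case the point lies on an invariant component $D$, induces $\phi_D$.

\medskip
\noindent\textit{Step 1: the points of $\Sigma$.} For each $s\in\Sigma$ we construct a conjugacy $\Phi_s$ at $s$ which is admissible at the nearby points of $\E\setminus\{s\}$, and is holomorphic unless $s$ is a nodal corner.

If $s$ is singular and is not a nodal corner, we use Lemma~\ref{ext}(a), together with the hypothesis when $s$ is a link. If $s$ is a regular corner, we take $\Phi_s=(x,g(y,t),t)$ in charts (R), where $g$ expresses $\phi_D$ for the invariant component $D$ through $s$.

Let $s=D\cap D'$ be a nodal corner. By equisingularity and Lemma~\ref{ext}(a), both $M$ and $M'$ are holomorphically conjugated to $M_0\times P$ at $s$. Since $\alpha$ is positive and irrational, Poincar\'e's theorem \cite{IY} linearizes $\F^\sharp$ at $s$. So we may take charts in which both foliations are generated by $x\partial_x+\alpha y\partial_y$, with $D$ the $x$-axis. The local holonomies are irrational rotations, and a germ commuting with such a rotation is linear. Hence $\phi_D$ and $\phi_{D'}$ are induced near $s$ by maps $(x,e^{a(t)}y,t)$ and $(e^{b(t)}x,y,t)$, with $a,b\in\m_P$.

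The function $\rho=\log|y|-\alpha\log|x|\in[-\infty,+\infty]$ is constant on the leaves. Choose a smooth function $\chi(\rho)$ equal to $1$ for $\rho\le0$ and to $0$ for $\rho\ge1$, and set
\[
\Phi_s(x,y,t)=\big(e^{(1-\chi(\rho))b(t)}x,\ e^{\chi(\rho)a(t)}y,\ t\big),\qquad\Phi_s(0,0,t)=(0,0,t).
\]
On each leaf this is a diagonal linear map, so it takes leaves to leaves. It changes $\rho$ into $\rho+\chi\operatorname{Re}a-\alpha(1-\chi)\operatorname{Re}b$, which is an increasing diffeomorphism for small $t$. Thus $\Phi_s$ is invertible, and both $\Phi_s$ and its inverse multiply $x$ and $y$ by bounded continuous functions of $(\rho,t)$. So $\Phi_s$ is a homeomorphism. It is admissible because $\chi=1$ near $D\setminus\{s\}$ and $\chi=0$ near $D'\setminus\{s\}$.

\medskip
\noindent\textit{Step 2: extension along a component $D$.} In charts (R) at a point of $D\setminus\Sigma$, the admissible conjugacies are the smooth maps
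\[
(x,y,t)\mapsto\big(f(x,y,t),\,g(y,t),\,t\big)
\]
that are the identity for $t=0$ and satisfy one more condition:
\begin{itemize}
\item $g$ expresses $\phi_D$, if $D$ is invariant (the coordinate along $D$ is then $x$);
\item $f(0,y,t)=0$, if $D$ is dicritical (the coordinate along $D$ is then $y$).
\end{itemize}
Indeed such maps are invertible by the inverse function theorem. Two facts can be read from this description. First, there is an admissible conjugacy $\Phi_\Delta$ along any closed disk $\Delta\subset D\setminus\Sigma$ contained in a chart (R). Second, if $\Phi_1,\Phi_2$ are admissible and $\chi$ is a smooth function of the coordinate along $D$, then $\chi\Phi_1+(1-\chi)\Phi_2$ is admissible.

Step 1 gives a conjugacy $\Phi$ along a compact neighborhood $K$ of $\Sigma\cap D$ in $D$, admissible outside $\Sigma$. Cover the rest of $D$ by finitely many disks $\Delta$ as above, and add them to $K$ one at a time. To add $\Delta$, choose $\chi$ equal to $1$ near $K\cap\Delta$, with support in the part of $D$ where $\Phi$ is already defined and admissible. Then $\chi\Phi+(1-\chi)\Phi_\Delta$ is admissible along $\Delta$ and coincides with $\Phi$ near $K\cap\Delta$. This extends $\Phi$ to $K\cup\Delta$ without changing its germs at the points of $\Sigma$.

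The conjugacies obtained along the various components agree at the corners. Together they form a local homeomorphism which is the identity on the compact set $\E$, hence a homeomorphism between neighborhoods of $\E$. It is an excellent conjugacy.
\end{proof}

\section{Transversal symmetries and finite type foliations}\label{s:ft}

\subsection{Infinitesimal transversal symmetries}
The \df{cut-graph} $\A$ has the invariant components as vertices and the links as edges. It is a subgraph of the dual tree of $\E$, hence a forest. For a vertex $D$, let $H_D$ be the holonomy group of $\F^\sharp$ along $D$. For a link $s\in D$, let $h_{D,s}\in H_D$ be the holonomy around $s$, transported to the base point along a fixed path.

Put $\T_D=\V(H_D)$. For a link $s$, let $\T_s$ be the space of holomorphic vector field germs on $(M_0,s)$ whose flow preserves $\F^\sharp$ and $\E$, modulo those tangent to $\F^\sharp$.

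\begin{lema}\label{Ts}
For a link $s\in D$, projection to the local leaf space along $D$ is an isomorphism $\T_s\to\V(\langle h_{D,s}\rangle)$.
\end{lema}

\begin{proof}
A vector field with zero projection is tangent to $\F^\sharp$ on an open set, hence everywhere. This gives injectivity. The flow of $X\in\V(\langle h_{D,s}\rangle)$ is an element of $\I_{D,s}(M_0\times P,M_0\times P)$ for $P=(\C,0)$. By Lemma~\ref{ext}(a) it is induced by a holomorphic family $\Phi_t$ of automorphisms of $(\F^\sharp,\E)$ at $s$, with $\Phi_0=\id$. Then $\partial_t\Phi_t|_{t=0}$ projects to $X$.
\end{proof}

We thus have injective restriction maps $\T_D\to\T_s$ for $s\in D$.

\subsection{Finite type foliations}
A vertex $D$ is \df{red} if $H_D$ is infinite. An edge $s=D\cap D'$ is \df{red} if $h_{D,s}$ is not periodic. By Lemmas~\ref{cent} and~\ref{Ts} this amounts to $\dim\T_s<\infty$, so it does not depend on the choice between $D$ and $D'$. The red vertices and edges form a subgraph $\AR\subset\A$. The following is \cite[Definition 5.1]{MMS2}.

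\begin{defin}\label{ft}
The foliation $\F$ has \df{finite type} if each connected component of $\A$ contains a subtree, which we call its \df{core}, such that:
\begin{enumerate}[(i)]
\item the core is the red part of the component if this part is non-empty, and is a single vertex otherwise;
\item $H_D=\langle h_{D,s}\rangle$ whenever $s$ is an edge outside the core and $D$ is its endpoint farther from the core.
\end{enumerate}
\end{defin}

For a vertex or an edge $\star$ of $\A$, consider the group $G_\star=\I_\star(M_0\times P,M_0\times P)$. By definition $G_D=C_P(H_D)$, and $G_s=C_P(\langle h_{D,s}\rangle)$ for $s\in D$.

\begin{prop}\label{sym}\leavevmode
\begin{enumerate}[(a)]
\item If $\star$ is red, then $\dim\T_\star\le1$ and flows define a group isomorphism $\exp:\m_P\otimes\T_\star\to G_\star$. These isomorphisms commute with restrictions and with pull-backs.
\item If $H_D=\langle h_{D,s}\rangle$ and $M,M'$ are equisingular, the restriction map $\I_D(M,M')\to\I_s(M,M')$ is bijective.
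\end{enumerate}
\end{prop}

\begin{proof}
(a) For a link $s$ and $[Y]\in\T_s$, we define $\exp(a\otimes[Y])$ as the class of the conjugacy $(m,t)\mapsto(\exp(a(t)Y)(m),t)$. Along either component through $s$, it induces the flow at time $a(t)$ of the projection of $Y$. The assertion now follows from Lemmas~\ref{cent} and~\ref{Ts}.

(b) Choose $\sigma\in\I_D(M,M_0\times P)$ and $\sigma'\in\I_D(M',M_0\times P)$. The two sets are $\sigma'^{-1}G_D\,\sigma$ and $\sigma'^{-1}G_s\,\sigma$, and $G_D=G_s$ by hypothesis.
\end{proof}

\section{Universal deformations}\label{s:univ}

From now on $\F$ has finite type.

\subsection{The classifying map}
Name the endpoints of each red edge $s$ as $D_s^-$ and $D_s^+$. We define
\[
\delta:\bigoplus_{D\text{ red}}\T_D\to\bigoplus_{s\text{ red}}\T_s,\qquad(\delta X)_s=X_{D_s^+}-X_{D_s^-},
\]
and we set $T=\operatorname{coker}\delta$ and $Q=(T,0)$. The space $T$ is finite dimensional by Proposition~\ref{sym}(a).

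Let $M$ be an equisingular deformation over $P$. Choose $\sigma_D\in\I_D(M,M_0\times P)$ for each red vertex $D$. By Proposition~\ref{sym}(a), for each red edge $s$ there is a unique $c_s\in\m_P\otimes\T_s$ such that
\begin{equation}\label{cocycle}
\sigma_{D_s^+}\circ\sigma_{D_s^-}^{-1}=\exp(c_s)\quad\text{in }G_s.
\end{equation}
The other possible choices are $\exp(X_D)\circ\sigma_D$, with arbitrary $X_D\in\m_P\otimes\T_D$. They replace $c=(c_s)$ by $c+\delta X$. So the class of $c$ in $\m_P\otimes T$ depends only on $M$. We regard it as a holomorphic germ
\[
\lambda_M:P\to Q,
\]
the \df{classifying map} of $M$. Pulling back \eqref{cocycle} gives
\begin{equation}\label{pb}
\lambda_{\mu^*M}=\lambda_M\circ\mu.
\end{equation}

\begin{teo}\label{class}
Two equisingular deformations $M,M'$ over $P$ satisfy $M\sim M'$ if and only if $\lambda_M=\lambda_{M'}$.
\end{teo}

\begin{proof}
Suppose that $M\sim M'$, and let $(\phi_D)$ be given by Theorem~\ref{patch}. Any choice $(\sigma'_D)$ for $M'$ yields the choice $(\sigma'_D\circ\phi_D)$ for $M$, and the two have the same $c$.

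Suppose that $\lambda_M=\lambda_{M'}$. We can then choose $(\sigma_D)$ and $(\sigma'_D)$ with the same $c$. By \eqref{cocycle}, the elements $\phi_D=\sigma_D'^{-1}\circ\sigma_D$ agree at the red links. If a core is a single vertex $D$ which is not red, take any $\phi_D\in\I_D(M,M')$. Now move away from the cores, one edge at a time. By Definition~\ref{ft}(ii) and Proposition~\ref{sym}(b), at each new vertex $D$ there is a $\phi_D$ that agrees, at the edge just crossed, with the element already chosen. Since $\A$ is a forest, the resulting family agrees at all links, and Theorem~\ref{patch} applies.
\end{proof}

\subsection{Existence of the universal deformation}

\begin{prop}\label{real}
There is an equisingular deformation $N$ of $\F$ over $Q$ with $\lambda_N=\id_Q$.
\end{prop}

\begin{proof}
\textit{Step 1: gluing.} The spaces $\T_s$ span $T$. So we can choose a set $\mathsf S$ of red links, and a vector field $Y_s$ with $[Y_s]\in\T_s$ for each $s\in\mathsf S$, whose classes form a basis of $T$. Let $q=(q_s)_{s\in\mathsf S}$ be the corresponding coordinates on $Q$.

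For each component $D$ of $\E$, let $N_D$ be a copy of the germ of $M_0\times Q$ along $D\times\{0\}$. At a corner $s\in\mathsf S$, glue $N_{D_s^-}$ to $N_{D_s^+}$ by
\[
(m,q)\mapsto(\exp(q_sY_s)(m),q).
\]
At every other corner, glue by the identity. These maps preserve $q$, the divisor and the foliation, and they are the identity for $q=0$. With small enough representatives we obtain a germ of manifold $N$ along $\E$. It has a submersion onto $Q$ with special fiber $M_0$, a foliation tangent to the fibers, and a divisor with components $D\times Q$.

\medskip
\noindent\textit{Step 2: contraction.} We use the theorem of Nakano and Fujiki \cite{N,FN}. Suppose that a smooth hypersurface $S$ of a complex manifold is a $\mathbb P^1$-bundle over a manifold $\Gamma$, and that its normal bundle has degree $-1$ on the fibers. Then $S$ is the exceptional divisor of the blow-up of a complex manifold along a copy of $\Gamma$.

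Apply this to the components $D\times Q$, in the reverse of the order in which the reduction created the curves $D$. At each stage the submersion onto $Q$ descends and the special fiber undergoes the corresponding blow-down. So the remaining components are still smooth $\mathbb P^1$-bundles, and the next one has normal degree $-1$. At the end we have a germ of submersion onto $Q$, with special fiber $(\C^2,0)$ and with a distinguished section. We identify it with $(\C^2\times Q,0)$, the section being $\{0\}\times Q$.

Outside this section we have a regular foliation tangent to the fibers. By Levi's theorem, meromorphic functions extend across analytic sets of codimension two. So the slope of the foliation is a quotient $b/a$ of coprime holomorphic germs. The field $a\partial_x+b\partial_y$ has no zero outside $\{0\}\times Q$, and it defines a deformation $\F_Q$ of $\F$.

\medskip
\noindent\textit{Step 3: $N$ is the equireduction of $\F_Q$.} Near each component, every fiber of $N$ is isomorphic to $M_0$, with its divisor and its foliation. So every fiber is reduced. It is also minimal, since minimality means that contracting any component of self-intersection $-1$ destroys reducedness.

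At each intermediate stage, the singular locus lies in finitely many disjoint sections, namely the images of the contracted components and of the singular locus of $N$. It remains to see that a center of blow-up is either entirely singular or entirely regular. A local generator $X$ of the foliation near the center lifts to $f^\ell\widetilde X$. Here $f$ is a local equation of the new divisor, and $\widetilde X$ is a local generator upstairs, which has isolated zeros in each fiber. In a given fiber, $X$ vanishes at the center exactly when its lift is holomorphic, that is, when $\ell\ge0$. This condition does not depend on $q$.

Finally, the identifications of the $N_D$ with germs of $M_0\times Q$ are elements $\sigma_D\in\I_D(N,M_0\times Q)$. So $N$ is equisingular. In \eqref{cocycle} they give $c_s=q_s\otimes[Y_s]$ for $s\in\mathsf S$ and $c_s=0$ otherwise. Hence $\lambda_N=\id_Q$.
\end{proof}

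\begin{proof}[Proof of the Main Theorem]
Let $M$ be an equisingular deformation over $P$ and let $\lambda:P\to Q$ be a holomorphic germ. By \eqref{pb} and Proposition~\ref{real}, the classifying map of $\lambda^*N$ is $\lambda$. By Theorem~\ref{class}, we have $M\sim\lambda^*N$ if and only if $\lambda=\lambda_M$.
\end{proof}

\subsection{Parameter space and criterion of universality}
The additional statements that accompany the theorem in \cite[\S6]{MMS2} can be read from the construction.

\begin{obs}[The parameter space]
The base used in \cite{MMS2} is $H^1(\A_\F,\T_\F)$, the cokernel of the map $\delta$ formed with all the vertices and edges of $\A$. If $s$ is an edge outside the cores and $D$ is its far endpoint, then $\T_D\to\T_s$ is bijective. Deleting these pairs $(D,s)$, from the ends of $\A$ inward, does not change the cokernel. So $H^1(\A_\F,\T_\F)=T$.

As restrictions are injective, the red vertices and edges with $\T_\star=0$ form a subgraph $\AR_0\subset\AR$. Since $\AR$ is a forest, the remaining lines $\T_\star$ have generators that correspond under the restrictions. In these bases $\delta$ is the cellular coboundary of the pair $(\AR,\AR_0)$. Hence $\dim T=\operatorname{rank}H_1(\AR/\AR_0)$, the formula of \cite[Theorem 6.4]{MMS2}.
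\end{obs}

\begin{obs}[Criterion of universality]
We have shown that $M\mapsto\lambda_M$ is a bijection, compatible with pull-backs, from the classes of equisingular deformations over $P$ onto the holomorphic germs $P\to Q$. So $M$ is universal if and only if $\lambda_M$ is a biholomorphism germ, that is, if and only if its differential at $0$ is invertible. Compare \cite[Theorem 6.7]{MMS2}.
\end{obs}

\begin{obs}[Dependence on the foliation]
Let $\phi$ be an excellent homeomorphism from the reduction of a finite type generalized curve $\G$ to that of $\F$, conjugating the foliations. It is holomorphic at the links, and it is transversely holomorphic along the invariant components, as in the proof of Theorem~\ref{patch}. So it induces an isomorphism $\phi^*:T_\F\to T_\G$. Build the universal deformation of $\G$ with the fields $\phi^*Y_s$. Then the maps $(m,q)\mapsto(\phi(m),q)$ on the pieces $N_D$ glue. Consequently $\phi$ extends to an excellent homeomorphism from the deformation of $\G$ classified by $\phi^*\circ\lambda$ to the deformation of $\F$ classified by $\lambda$. This is the naturality in $\F$ of \cite[Theorem 6.3]{MMS2}.
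\end{obs}

\end{document}
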